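# A Shimura correspondence for torsion homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a numerical Shimura correspondence for the torsion in the homology of closed arithmetic hyperbolic 3-manifolds. It expresses the torsion of noncongruence metaplectic covers in terms of congruence manifolds with coefficients of higher weight.

**Contents.** Introduction. 1. The Kubota character. 2. Counting geodesics. 3. Torsion. Appendix A. Related works.

## Introduction

In [CV], Calegari and Venkatesh showed that the Jacquet–Langlands correspondence is visible in torsion. They compared the orders of the torsion in the first homology of the hyperbolic 3-manifolds attached to two quaternion algebras, although such classes need not come from automorphic forms.

This article answers the same question for the Shimura correspondence, which relates automorphic forms on a metaplectic cover to those on a linear group (*cf.* [Sh, Fl]). On the metaplectic side one finds *noncongruence* manifolds. We show that the order of their torsion homology is nevertheless governed by congruence manifolds. For double covers, the result applies in every commensurability class of closed arithmetic hyperbolic 3-manifolds.

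### 0.1. The correspondence

**0.1.1.** Let $F$ be a number field of degree $d$ with exactly one complex place, given by embeddings $\iota,\bar\iota:F\to\mathbf C$. Let $D$ be a quaternion division algebra over $F$ ramified at every real place. Write $\mathfrak d$ for the product of its finite ramified primes and put $G:=\mathrm{SL}_1(D)$. The group $G(F)$ acts on hyperbolic space $\mathbf H^3$ through $\iota$.

Fix $N\ge2$ such that $F$ contains the group $\mu_N$ of all $N$th roots of unity. Thus either $N=2$, or $F=\mathbf Q(\mu_N)$ with $N\in\{3,4,6\}$. Put $Z:=\mu_N\cap\{\pm1\}$.

The level is a nonzero ideal $\mathfrak m\subset\mathcal O_F$ divisible by $\mathfrak d$ and by $N^k$. Here $k\geq 1$ depends only on $(D,N)$ and is chosen in §1.2.4. Let $S$ be the set of primes dividing $\mathfrak m$, and fix a prime $v_0\mid N$.

*If $N>2$, we assume that $D$ is ramified at every prime of $S$.* For $N=2$ there is no further assumption.

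**0.1.2.** For a maximal order $x\subset D$, define two subgroups $\Gamma_x\subset\Gamma'_x$ of $x\cap G(F)$:

- $\Gamma_x$ consists of the elements congruent to $1$ modulo $N\mathfrak m x$;
- $\Gamma'_x$ consists of the elements $\delta$ such that, for each $v\in S$, we have $\delta\equiv\varepsilon_v(\delta)$ modulo $\mathfrak m x_v$ for some $\varepsilon_v(\delta)\in Z$, with $\varepsilon_{v_0}(\delta)=1$.

Both are torsion-free. Letting $x$ run over the finitely many conjugacy classes of maximal orders, we obtain closed hyperbolic 3-manifolds
$$M:=\bigsqcup_x\Gamma_x\backslash\mathbf H^3,\qquad M':=\bigsqcup_x\Gamma'_x\backslash\mathbf H^3 .$$

Each carries a distinguished local system of rank one. On $M'$, it is the congruence character $\eta:=\prod_{v\mid\mathfrak d}\varepsilon_v$. On $M$, it is the *Kubota character* $\kappa:\Gamma_x\to\mu_N$ attached to the $N$-fold metaplectic cover of $G$ (*cf.* §1.3). The kernel of $\kappa$ is not a congruence subgroup.

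**0.1.3.** A *weight* is a tuple $\mathbf n=(n_\sigma)$ of positive integers indexed by the embeddings $\sigma:F\to\mathbf C$. It defines the representation
$$V_{\mathbf n}:=\bigotimes_\sigma \mathrm{Sym}^{n_\sigma-1}(\mathbf C^2)$$
of $G(F)$, which acts on the factor indexed by $\sigma$ through $\sigma$. Put
$$c:=N^{2d-1}\,|Z|^{|S|-1}.$$

Let $L$ be a local system of finitely generated free abelian groups on $M$. We call $L$ *genuine* if $L\otimes\mathbf C$ is a direct sum of local systems of the form $\kappa^{\pm1}\otimes V_{\mathbf n}$. A *Shimura lift* of $L$ is a local system $L'$ of finitely generated free abelian groups on $M'$ such that $L'\otimes\mathbf C$ is obtained from $L\otimes \mathbf C$ by the substitution
$$\kappa^{\pm1}\otimes V_{\mathbf n}\ \longmapsto\ (\eta\otimes V_{N\mathbf n})^{\oplus c}.$$

The representations $V_{\mathbf n}$ have Schur index at most $2$ (*cf.* [Ti]). A Shimura lift therefore exists, after replacing $L$ by $L\oplus L$ if necessary.

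**0.1.4.** For $L$ and $L'$ as above, the groups $H_0$ are finite and the groups $H_3$ vanish. We put
$$\tau(M,L):=\frac{|H_1(M,L)_{\rm tors}|}{|H_0(M,L)|\cdot|H_2(M,L)_{\rm tors}|}.$$
The regulator $\mathrm{Reg}(M,L)$ is a ratio of period determinants, recalled in §3.2.1. It equals $1$ when $H_1(M,L)$ is finite.

**Theorem A.** *Let $L$ be genuine, with Shimura lift $L'$. Then $H_1(M,L)$ and $H_1(M',L')$ have the same rank $r$, and*
$$\frac{\tau(M,L)}{\mathrm{Reg}(M,L)}=N^{r}\cdot\frac{\tau(M',L')}{\mathrm{Reg}(M',L')}.$$

In particular, the ratio of the two regulators is rational. When they are absent, the torsion can be compared one prime at a time.

**Corollary B.** *Suppose that $r=0$. This is automatic if every weight occurring in $L$ satisfies $n_\iota\ne n_{\bar\iota}$. Then $\tau(M,L)=\tau(M',L')$, and*
$$|H_1(M,L)\otimes\mathbf Z_p|=|H_1(M',L')\otimes\mathbf Z_p|$$
*for every prime $p$ that is unramified in $F$, is prime to $\mathfrak m$, and satisfies $p\ge Nn_\sigma$ for all $\sigma$ and all weights $\mathbf n$ occurring in $L$.*

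**Example 0.1.5** (Constant coefficients). Let $N$ be $2$ or $3$, and let $\widetilde M\to M$ be the noncongruence cyclic cover defined by $\kappa$. Take $L:=\mathbf Z[\mu_N]$ with monodromy $\kappa$. After inverting $N$, we have $H_1(\widetilde M,\mathbf Z)\simeq H_1(M,\mathbf Z)\oplus H_1(M,L)$. We may take $L'=L_0^{\oplus e}$, where:

- for $N=2$, $L_0$ is a lattice in two copies of $\eta\otimes\bigotimes_\sigma\mathbf C^2$, and $e=c/2$;
- for $N=3$, $L_0$ is a lattice of rank $9$ in $\mathrm{Sym}^2\otimes\overline{\mathrm{Sym}}{}^2$, and $e=54$.

Thus $b_1(\widetilde M)-b_1(M)=e\cdot\operatorname{rank}H_1(M',L_0)$. If this number vanishes, then
$$\frac{|H_1(\widetilde M,\mathbf Z)_{\rm tors}|}{|H_1(M,\mathbf Z)_{\rm tors}|}=|H_1(M',L_0)|^{e}$$
up to primes that divide $2\operatorname{disc}(F)$ or lie below $S$.

**Remark 0.1.6.** Like the comparison theorems of [CV], these results are numerical. We do not construct a Hecke-equivariant map between the homology groups, and we do not treat manifolds with cusps.

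### 0.2. Closed geodesics

**0.2.1.** Behind Theorem A is an exact relation between the closed geodesics of $M$ and $M'$. Recall that the Ruelle zeta function of a complex local system $\rho$ on $M$ is
$$R(M,\rho;s):=\prod_{\gamma}\det\bigl(1-\rho(\gamma)e^{-s\ell(\gamma)}\bigr),\qquad \operatorname{Re}s\gg0,$$
where $\gamma$ runs over the oriented prime closed geodesics and $\ell(\gamma)$ is the length.

**Theorem C.** *For every weight $\mathbf n$, we have*
$$R(M,\kappa^{\pm1}\otimes V_{\mathbf n};s)=R(M',\eta\otimes V_{N\mathbf n};Ns)^{c}.$$

**0.2.2.** Let us outline the argument. We sum $\kappa$ over the closed geodesics of $M$ belonging to a fixed $D^\times$-conjugacy class $[\gamma]$. The sum vanishes unless $\gamma$ is an $N$th power $\delta^N$. In that case we compare it with the untwisted count for $\delta$, by a computation on Bruhat–Tits trees.

The local ratios are absolute values and Hilbert symbols. Their product is a constant times $\eta(\delta)$ times the trace of $\delta$ on $\bigotimes_\sigma\mathrm{Sym}^{N-1}$, which is why the weight changes from $\mathbf n$ to $N\mathbf n$.

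It follows that the alternating heat traces of $M$ and $M'$ are proportional after time is rescaled by $N^2$. The Cheeger–Müller theorem then gives Theorem A.

**0.2.3.** Two ideas in this outline are borrowed. Comparing torsion through the Cheeger–Müller theorem is the method of Calegari and Venkatesh. Matching conjugacy classes by the $N$th power map, with vanishing on the other classes, goes back to Flicker [Fl]. We discuss the literature further in Appendix A.

### 0.3. Convention

**0.3.1.** For a finite place $v$, we write $\mathcal O_v$, $\varpi$, $k_v$, $q$ for the ring of integers, a uniformizer, the residue field, and its cardinality. We normalize $|\varpi|_v=q^{-1}$. The $n$th Hilbert symbol is $(\cdot,\cdot)_{n,v}$, and $\mu_N$ is embedded in $\mathbf C^\times$ by $\iota$.

For an element $g$ of $G$ with eigenvalues $\lambda^{\pm1}$, we put
$$\Delta(g):=\operatorname{tr}\mathrm{Sym}^{N-1}(g)=\frac{\lambda^N-\lambda^{-N}}{\lambda-\lambda^{-1}} .$$
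This is a polynomial in the reduced trace $\operatorname{tr}g$ with integer coefficients.

**0.3.2.** Let $X$ be the set of maximal orders of $D$, and $X_v$ that of $D_v$. Then $X$ is the restricted product of the $X_v$ over the finite places. The set $X_v$ is a point if $v\mid\mathfrak d$, and is the vertex set of the Bruhat–Tits tree otherwise.

We freely use the arithmetic of quaternion algebras as found in [Vi]. In particular, $G(F)$ is dense in $G(\mathbf A_f)$ by strong approximation.

## 1. The Kubota character

In this section, we construct $\kappa$ and establish the two local facts about it that enter the count: Lemma 1.2.3 and Lemma 1.2.5. The construction is classical (*cf.* [Ku] for the prototype), but we need to keep track of its dependence on the maximal order.

### 1.1. The metaplectic cover

**1.1.1.** We use the following results of Brylinski and Deligne (*cf.* [BD, §4, §10]). They hold for any quaternion algebra over any number field containing $\mu_N$.

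1. For every field $K\supset F$ there is a canonical central extension
$$1\to K_2(K)\to\widehat G(K)\to G(K)\to1,$$
depending only on $D\otimes_FK$. The conjugation action of $(D\otimes_FK)^\times$ lifts to $\widehat G(K)$ and is trivial on $K_2(K)$. These data are functorial in $K$.
2. If $K$ splits $D$, this is Matsumoto's extension of $\mathrm{SL}_2(K)$.
3. For a noncomplex place $v$, the pushout of $\widehat G(F_v)$ along $(\cdot,\cdot)_{N,v}$ is a topological central extension $\widetilde G_v$ of $G(F_v)$ by $\mu_N$.
4. If $v\nmid N\mathfrak d$ and $y\in X_v$, then $\widetilde G_v$ has a continuous splitting $s_y$ over $y\cap G(F_v)$. Given $x\in X$ and a lift $\hat\gamma\in\widehat G(F)$ of $\gamma\in G(F)$, the image of $\hat\gamma$ in $\widetilde G_v$ equals $s_{x_v}(\gamma)$ for almost all $v$.

**1.1.2.** In Matsumoto's extension, the two standard unipotent subgroups have canonical lifts $e_\pm(t)$. Put $w(t):=e_+(t)e_-(-t^{-1})e_+(t)$ and $h(t):=w(t)w(1)^{-1}$. Then $h(t)$ lifts $\mathrm{diag}(t,t^{-1})$, and
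$$h(t)h(t')=\{t,t'\}^{\pm1}h(tt'),\tag{1.1}$$
where the sign is a fixed convention (*cf.* [Ma]).

### 1.2. Local splittings

**1.2.1.** At a real place $v$, the group $G(F_v)\simeq\mathrm{SU}(2)$ is simply connected and perfect. Hence $\widetilde G_v$ has a unique splitting $s_v$.

**1.2.2.** Let $v\notin S$ be finite. The group $y\cap G(F_v)\simeq\mathrm{SL}_2(\mathcal O_v)$ is generated by its unipotent subgroups, which are $N$-divisible. Hence $s_y$ is unique, and it restricts to the canonical lifts of these subgroups. In particular, the family $(s_y)_{y\in X_v}$ is $D_v^\times$-equivariant.

Given adjacent vertices $y,y'\in X_v$, choose an isomorphism $D_v\simeq M_2(F_v)$ under which
$$y=M_2(\mathcal O_v),\qquad y'=\begin{pmatrix}\mathcal O_v&\varpi^{-1}\mathcal O_v\\ \varpi\mathcal O_v&\mathcal O_v\end{pmatrix}.$$
For $g\in y\cap y'\cap G(F_v)$, let $a_{yy'}(g)\in k_v^\times$ be the reduction of the upper left entry of $g$. It is an eigenvalue of $g$ modulo $\varpi$.

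**Lemma 1.2.3.** *There is a surjective character $\chi_v:k_v^\times\to\mu_N$, independent of $y$ and $y'$, such that*
$$s_y(g)=\chi_v(a_{yy'}(g))\cdot s_{y'}(g).$$

*Proof.* The ratio $s_y/s_{y'}$ is a $\mu_N$-valued character of an Iwahori subgroup. It is trivial on the pro-unipotent radical, which is $N$-divisible. So we may take $g=\mathrm{diag}(a,a^{-1})$ with $a\in\mathcal O_v^\times$.

The elements $w(a)$ and $w(1)$ lie in the image of $s_y$, while $w(a\varpi^{-1})$ and $w(\varpi^{-1})$ lie in the image of $s_{y'}$. Therefore
$$s_y(g)=h(a),\qquad s_{y'}(g)=h(a\varpi^{-1})h(\varpi^{-1})^{-1}.$$
By (1.1), the ratio is the tame symbol $(a,\varpi)_{N,v}^{\pm1}$, which defines a surjective character of $k_v^\times$. ∎

**1.2.4.** *The choice of $k$.* Let $v\in S$ and $y\in X_v$. Put
$$U'_y:=G(F_v)\cap(1+\mathfrak m y),\qquad U_y:=G(F_v)\cap(1+N\mathfrak m y).$$
We require the following properties.

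1. The map $u\mapsto u^N$ is a bijection $U'_y\to U_y$, whose inverse is given by the binomial series for the $N$th root. Moreover, $[U'_y:U_y]=|N|_v^{-3}$.
2. The extension $\widetilde G_v$ splits over $U'_y$, and every element of $U'_y$ is an $N$th power in $G(F_v)$.
3. Every $u\in U'_y$ satisfies $\Delta(u)\in N\mathcal O_v^\times$. If $N$ is even, then $\operatorname{tr}u\in 2F_v^{\times2}$.

If $v\nmid N$, then $U_y=U'_y$ is a pro-$p$ group with $p\nmid N$, and these properties are automatic. If $v\mid N$, they hold once $U'_y$ is small enough, as one sees from the exponential map and continuity. We fix $k$ so large that this is the case whenever $N^k\mid\mathfrak m$, and so that $U'_y$ is torsion-free for $v\mid N$.

Define $s_y:U_y\to\widetilde G_v$ by
$$s_y(u^N):=\tilde u^N\qquad(u\in U'_y),$$
where $\tilde u$ is any lift of $u$. This is the restriction to $U_y$ of any splitting over $U'_y$, so it is a homomorphism. The family $(s_y)$ is again $D_v^\times$-equivariant.

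**Lemma 1.2.5.** *Suppose that $N$ is even, and let $v$ be finite. For any lift $\tilde z\in\widetilde G_v$ of $-1$, we have*
$$\tilde z^N=\begin{cases}\ \ (-1,-1)_{2,v}&\text{if }v\nmid\mathfrak d,\\ -(-1,-1)_{2,v}&\text{if }v\mid\mathfrak d.\end{cases}$$

*Proof.* Let $\xi\in K_2(F_v)$ be the square of a lift of $-1$ to $\widehat G(F_v)$. Then $\tilde z^N$ is the quadratic Hilbert symbol of $\xi$. If $D_v$ is split, we may take $\xi=h(-1)^2=\{-1,-1\}$ by (1.1).

Suppose that $D_v$ is a division algebra. By Krasner's lemma, there is a number field $F_1$ having a real place $\infty_1$ and a place $v_1$ with completion $F_v$. Let $D_1$ be the quaternion algebra over $F_1$ ramified exactly at $v_1$ and $\infty_1$. Let $\xi_1\in K_2(F_1)$ be the square of a lift of $-1\in\mathrm{SL}_1(D_1)$.

By the split case, the quadratic symbol of $\xi_1\cdot\{-1,-1\}$ is trivial away from $v_1$ and $\infty_1$. At $\infty_1$, the symbol of $\xi_1$ is trivial because the double cover of $\mathrm{SU}(2)$ splits, whereas that of $\{-1,-1\}$ is $-1$. By Hilbert reciprocity, the symbol of $\xi_1\cdot\{-1,-1\}$ at $v_1$ is $-1$. ∎

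### 1.3. The character $\kappa$

**1.3.1.** *Construction of $\kappa$.* Let $x\in X$. Write $s_{x,v}$ for $s_{x_v}$ if $v$ is finite, and for $s_v$ if $v$ is real. Given $\gamma\in\Gamma_x$, choose a lift $\hat\gamma\in\widehat G(F)$, with images $\hat\gamma_v\in\widetilde G_v$, and set
$$\kappa_x(\gamma):=\prod_v\hat\gamma_v\,s_{x,v}(\gamma)^{-1}\in\mu_N .\tag{1.2}$$
The product runs over the noncomplex places. It is finite by §1.1.1(4) and independent of $\hat\gamma$ by Hilbert reciprocity. Thus $\kappa_x$ is a character.

The equivariance of the local splittings gives
$$\kappa_{gxg^{-1}}(g\gamma g^{-1})=\kappa_x(\gamma)\qquad(g\in D^\times).\tag{1.3}$$

**Lemma 1.3.2.** *The restriction of $\kappa_x$ to any congruence subgroup $\Gamma_1\subset\Gamma_x$ is surjective.*

*Proof.* We may assume that $\Gamma_1$ is a principal congruence subgroup. Put $A:=\kappa_x(\Gamma_1)$, and choose a finite place $v$ not dividing the level of $\Gamma_1$. Let $\Gamma_2\subset G(F)$ be defined by the same local conditions as $\Gamma_1$ away from $v$, with no condition at $v$. It is dense in $G(F_v)$.

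The formula
$$\gamma\mapsto\hat\gamma_v\prod_{v'\ne v}\hat\gamma_{v'}\,s_{x,v'}(\gamma)^{-1}$$
defines a splitting of $\widetilde G_v$ over $\Gamma_2$, whose restriction to $\Gamma_1$ is $\kappa_x\cdot s_{x,v}$. Modulo $A$ it is therefore $v$-adically continuous, and it extends to a splitting of $\widetilde G_v/A$ over $G(F_v)$.

By the uniqueness argument of §1.2.2, this splitting agrees with every $s_y$ modulo $A$. Hence $\chi_v$ takes values in $A$, and Lemma 1.2.3 gives $A=\mu_N$. ∎

## 2. Counting geodesics

This section is devoted to Proposition 2.1.2, which compares the geodesics of $M$, weighted by $\kappa$, with those of $M'$. We unfold both counts in §2.2, isolate the $N$th powers in §2.3, and compute the local factors in §2.4.

### 2.1. Statement

**2.1.1.** Let $\mathcal C$ (respectively $\mathcal C'$) be the set of nontrivial elements of $G(F)$ that lie in $\Gamma_x$ (respectively $\Gamma'_x$) for some $x\in X$. These elements are loxodromic. For a nontrivial element $g$ of one of these lattices, write $\ell_0(g)$ for the translation length of a generator of its centralizer in that lattice.

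For $\gamma\in\mathcal C$ and $\delta\in\mathcal C'$, put
$$W(\gamma):=\sum_{x\in D^\times\backslash X}\ \sum_{g}\kappa_x(g)\,\ell_0(g),\qquad W'(\delta):=\sum_{x\in D^\times\backslash X}\ \sum_{g'}\ell_0(g').$$
Here $g$ runs over the conjugacy classes of $\Gamma_x$ contained in the $D^\times$-conjugacy class of $\gamma$. Similarly, $g'$ runs over those of $\Gamma'_x$ contained in the $D^\times$-conjugacy class of $\delta$. The sums are finite.

**Proposition 2.1.2.** *The map $\delta\mapsto\delta^N$ is an injection $\mathcal C'\to\mathcal C$, and $W$ vanishes outside its image. For $\delta\in\mathcal C'$, we have*
$$W(\delta^N)=Nc\cdot\eta(\delta)\cdot \mathrm{Nm}_{F/\mathbf Q}(\Delta(\delta))\cdot W'(\delta).\tag{2.1}$$

**2.1.3.** The proof will be completed in §2.4.4. The proposition shows that $W$ is real, so $W$ is unchanged when $\kappa$ is replaced by $\kappa^{-1}$. Let us first deduce the identity of zeta functions.

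*Proof of Theorem C.* Expanding the logarithm gives
$$-\log R(M,\kappa^{\pm1}\otimes V_{\mathbf n};s)=\sum_{\gamma\in\mathcal C/D^\times}W(\gamma)\operatorname{tr}V_{\mathbf n}(\gamma)\,\frac{e^{-s\ell(\gamma)}}{\ell(\gamma)},$$
and similarly for $M'$. We have $\ell(\delta^N)=N\ell(\delta)$ and
$$\operatorname{tr}\mathrm{Sym}^{n-1}(\delta^N)\cdot\Delta(\delta)=\operatorname{tr}\mathrm{Sym}^{Nn-1}(\delta).\tag{2.2}$$
Taking the product of (2.2) over all embeddings gives $\operatorname{tr}V_{\mathbf n}(\delta^N)\,\mathrm{Nm}_{F/\mathbf Q}(\Delta(\delta))=\operatorname{tr}V_{N\mathbf n}(\delta)$. It remains to substitute (2.1). ∎

### 2.2. Unfolding

**2.2.1.** Let $\Lambda_x$ be the stabilizer of $x$ in $D^\times/F^\times$. It contains $\Gamma_x$ and $\Gamma'_x$ as normal subgroups of finite index.

**Lemma 2.2.2.** *The indices $i:=[\Lambda_x:\Gamma_x]$ and $i':=[\Lambda_x:\Gamma'_x]$ do not depend on $x$, and*
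$$i/i'=[\Gamma'_x:\Gamma_x]=N^{d+1}c.\tag{2.3}$$

*Proof.* The reduced norm $\Lambda_x\to F^\times/F^{\times2}$ has kernel $(x\cap G(F))/\{\pm1\}$. We claim that its image consists of the classes that are positive at the real places and have even valuation at every $v\nmid\mathfrak d$.

These conditions are clearly necessary. Conversely, such a class is the reduced norm of some $g\in D^\times$. Then $gxg^{-1}$ is at even distance from $x$ in every tree, so it is $G(F)$-conjugate to $x$ by strong approximation. This proves the claim, and the image is independent of $x$.

By strong approximation, the indices of $\Gamma_x$ and $\Gamma'_x$ in $x\cap G(F)$ are products of local indices, so they are also independent of $x$. Finally, §1.2.4(1) gives
$$[\Gamma'_x:\Gamma_x]=|Z|^{|S|-1}\prod_{v\in S}|N|_v^{-3}=|Z|^{|S|-1}N^{3d}.\qquad∎$$

**2.2.3.** Fix $\gamma\in\mathcal C$, and let $E:=F[\gamma]$, a quadratic field. The centralizer of $\gamma$ in $D^\times/F^\times$ is $T(F)$, where $T$ is the anisotropic torus $\mathrm{Res}_{E/F}\mathbf G_m/\mathbf G_m$.

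Translation along the axis of $\gamma$ defines a surjection $T(F\otimes\mathbf R)\to\mathbf R$. Its kernel is compact, because $D$ ramifies at the real places. Hence $T(F)$ is a cocompact lattice in $\mathbf R\times T(\mathbf A_f)$.

Put $X(\gamma):=\{x\in X\mid\gamma\in\Gamma_x\}$. The group $T(\mathbf A_f)$ acts on this set by conjugation, with compact open stabilizers. For $x\in X(\gamma)$, the stabilizer $T(F)_x$ maps onto a lattice of $\mathbf R$ with finite kernel. Let $\mu(x)$ be the covolume of this lattice divided by the order of the kernel. Since $T$ is commutative, $\mu$ is $T(\mathbf A_f)$-invariant.

For $\delta\in\mathcal C'$, we define $X'(\delta):=\{x\in X\mid\delta\in\Gamma'_x\}$ and the function $\mu$ on it in the same way.

**Lemma 2.2.4.** *We have*
$$W(\gamma)=i\sum_{x\in T(F)\backslash X(\gamma)}\kappa_x(\gamma)\mu(x),\qquad W'(\delta)=i'\sum_{x\in T(F)\backslash X'(\delta)}\mu(x).$$

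*Proof.* Consider the pairs $(x,g)$ with $g\in\Gamma_x$ conjugate to $\gamma$ under $D^\times$. Their $D^\times$-orbits are represented by the pairs $(x,\gamma)$, for $x\in T(F)\backslash X(\gamma)$.

The orbit of $(x,\gamma)$ contributes to $W(\gamma)$ through the $\Gamma_x$-classes contained in the $\Lambda_x$-class of $\gamma$. There are $[\Lambda_x:\Gamma_xT(F)_x]$ of them. By (1.3), each contributes
$$\kappa_x(\gamma)\ell_0(\gamma)=\kappa_x(\gamma)\,[T(F)_x:T(F)_x\cap\Gamma_x]\,\mu(x).$$
The product of the two indices is $i$. The second formula is proved in the same way. ∎

### 2.3. Reduction to $N$th powers

**Lemma 2.3.1.** *If $\gamma\in\mathcal C$ is not an $N$th power in $E=F[\gamma]$, then $W(\gamma)=0$.*

*Proof.* The Kummer extension $E(\gamma^{1/N})/E$ is nontrivial. By Chebotarev's theorem, infinitely many primes of $E$ of degree one over $F$ do not split completely in it. We can therefore find a finite place $v\notin S$ at which $\gamma$ is conjugate to $\mathrm{diag}(a,a^{-1})$, where $a$ is a unit whose reduction $\bar a$ is not an $N$th power and satisfies $\bar a^2\ne1$. In particular, $\chi_v(\bar a)\ne1$.

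The maximal orders of $D_v$ containing $\gamma$ form an apartment. The element $t:=\mathrm{diag}(\varpi^{-1},1)\in T(F_v)$ translates it by one edge. By Lemma 1.2.3 and (1.2),
$$\kappa_{txt^{-1}}(\gamma)=\chi_v(\bar a)\,\kappa_x(\gamma)\qquad\text{for all }x\in X(\gamma).$$
On the other hand, $t$ permutes $T(F)\backslash X(\gamma)$ and preserves $\mu$. Lemma 2.2.4 now gives $W(\gamma)=\chi_v(\bar a)W(\gamma)$. ∎

**Lemma 2.3.2.** *The map $\delta\mapsto\delta^N$ is a bijection from $\mathcal C'$ onto the set of $\gamma\in\mathcal C$ that are $N$th powers in $F[\gamma]$.*

*Proof.* If $\delta\in\Gamma'_x$ is nontrivial, then $\delta^N$ is a nontrivial element of $\Gamma_x$ and $F[\delta^N]=F[\delta]$. The binomial series at $v_0$ recovers $\delta$ from $\delta^N$, so the map is injective.

Conversely, let $\gamma\in\Gamma_x$ be nontrivial, and suppose that $\gamma=\delta^N$ with $\delta\in E^\times$. For $v\in S$, let $u_v\in U'_{x_v}$ be the $N$th root of $\gamma$. It lies in $E_v:=E\otimes_FF_v$. We claim that, after multiplying $\delta$ by an element of $\mu_N$,
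$$\delta\in G(F),\qquad \delta=u_{v_0},\qquad \delta u_v^{-1}\in Z\ \text{ for all }v\in S.\tag{2.4}$$

Suppose that $N>2$. Then $E_v$ is a field for each $v\in S$, so $\delta u_v^{-1}\in\mu_N$. We may arrange that $\delta=u_{v_0}$. Then $\delta$ has reduced norm $1$, which forces $\delta u_v^{-1}\in Z$.

Suppose that $N=2$. The reduced norm of $\delta$ is $\pm1$. If $F$ has a real place, the norm is positive there. If not, $D$ ramifies at some $v\in S$, where $E_v$ is a field and $\delta=\pm u_v$. In both cases the norm is $1$. For every $v\in S$, the element $\delta u_v^{-1}\in G(F_v)$ has square $1$, so it equals $\pm1$. Changing the sign of $\delta$ if necessary gives (2.4).

Finally, $\delta$ is integral over $\mathcal O_F$. So for $v\notin S$ it lies in some maximal order of $D_v$, which can be taken to be $x_v$ for almost all $v$. Together with (2.4), this shows that $\delta\in\mathcal C'$. ∎

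### 2.4. Local factors

**2.4.1.** Fix $\delta\in\mathcal C'$, and write $\gamma:=\delta^N$ and $\Delta:=\Delta(\delta)$. Since $\delta$ has infinite order, $\Delta$ and $\operatorname{tr}\delta$ are nonzero.

The sets $X(\gamma)$ and $X'(\delta)$ are restricted products of local sets $X_v(\gamma),X'_v(\delta)\subset X_v$. For $v\notin S$, these consist of the orders containing $\gamma$, respectively $\delta$. For $v\in S$, they are defined by the conditions $\gamma\in U_y$, respectively $\varepsilon_v(\delta)\delta\in U'_y$.

Let $\tilde\delta\in\widetilde G_v$ be a lift of $\delta$. The element $\tilde\delta^N$ is independent of the lift, and is therefore fixed by $T(F_v)$. It follows that
$$\kappa_v(y):=\tilde\delta^N s_y(\gamma)^{-1}\in\mu_N$$
is a $T(F_v)$-invariant function on $X_v(\gamma)$. The analogous ratio at a real place is $1$. Evaluating (1.2) on the $N$th power of a global lift of $\delta$, we find
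$$\kappa_x(\gamma)=\prod_{v\text{ finite}}\kappa_v(x_v).\tag{2.5}$$

**2.4.2.** Give the maximal compact subgroup of $T(F_v)$ volume $1$, and put
$$O_v:=\sum_{y\in T(F_v)\backslash X_v(\gamma)}\frac{\kappa_v(y)}{\operatorname{vol}T(F_v)_y},\qquad O'_v:=\sum_{y\in T(F_v)\backslash X'_v(\delta)}\frac{1}{\operatorname{vol}T(F_v)_y}.$$
Both sums are finite, and equal $1$ for almost all $v$.

We also need two signs. Put $\beta_v:=(-1,\operatorname{tr}\delta)_{2,v}$ if $N$ is even, and $\beta_v:=1$ if $N$ is odd. Put $\eta_v:=\varepsilon_v(\delta)$ if $v\mid\mathfrak d$, and $\eta_v:=1$ otherwise.

**Proposition 2.4.3.** *For every finite place $v$, we have*
$$O_v=\eta_v\,\beta_v\,|N/\Delta|_v\cdot O'_v.$$

*Proof.* First let $v\in S$. Write $\delta=\varepsilon u$ with $\varepsilon:=\varepsilon_v(\delta)$. By §1.2.4(1), $u$ is given by the binomial series in $\gamma$, so $X_v(\gamma)=X'_v(\delta)$. By §1.2.4(3), we have $|N/\Delta|_v=1$. For even $N$, it also gives $\beta_v=(-1,2\varepsilon)_{2,v}=(-1,\varepsilon)_{2,v}$.

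If $\varepsilon=1$, then $\kappa_v=1=\eta_v\beta_v$. If $\varepsilon=-1$, then $N$ is even, and we let $\tilde z$ be a lift of $-1$. The commutator with $\tilde z$ is a $\mu_N$-valued character of $G(F_v)$, so it is trivial on $u$ by §1.2.4(2). Hence $\kappa_v$ is the constant $\tilde z^N$, which equals $\eta_v\beta_v$ by Lemma 1.2.5. This settles the case $v\in S$.

Now let $v\notin S$, and put $m:=\operatorname{ord}_v\Delta$. We must show that $O_v=\beta_vq^mO'_v$. By the Cayley–Hamilton theorem, $\gamma\in\Delta\cdot\delta+\mathcal O_v$. Thus
$$\mathcal O_v[\gamma]=\mathcal O_v+\varpi^m\mathcal O_v[\delta].\tag{2.6}$$
If $y\in X'_v(\delta)$, then $\tilde\delta^N=s_y(\delta)^N$, so $\kappa_v(y)=1$. If $N$ is even, then $q$ is odd and
$$\Delta=\operatorname{tr}\delta\cdot\operatorname{tr}\mathrm{Sym}^{N/2-1}(\delta^2).\tag{2.7}$$

If $m=0$, then $X_v(\gamma)=X'_v(\delta)$ by (2.6), and $\beta_v=1$ by (2.7). The assertion follows.

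Suppose that $m>0$, and let $b^{\pm1}\in\bar k_v$ be the residual eigenvalues of $\delta$. If $b=b^{-1}$, then $\Delta\equiv\pm N$ would be a unit. Hence $b^2\ne1$ and $b^{2N}=1$. In particular, $E_v$ is split or unramified, and $\mathcal O_v[\delta]$ is its maximal order.

The set $X'_v(\delta)$ is accordingly an apartment or a single vertex. By (2.6), $X_v(\gamma)$ consists of the vertices at distance at most $m$ from it. The element $\gamma$ has the single residual eigenvalue $b^N=\pm1$. Lemma 1.2.3 therefore gives
$$\kappa_v(y)=\chi_v(b^N)^j\quad\text{if $y$ is at distance $j$ from $X'_v(\delta)$.}$$
We distinguish the two cases.

1. *$E_v$ is split.* Then $b\in k_v$, so $\chi_v(b^N)=\chi_v(b)^N=1$. The sums $O_v$ and $O'_v$ count vertices modulo a translation by one edge along the apartment. Thus $O'_v=1$ and
$$O_v=1+\sum_{j=1}^m(q-1)q^{j-1}=q^m.$$
Moreover $\beta_v=1$, because either $\operatorname{tr}\delta$ is a unit or $-1=b^2$ is a square in $k_v$.

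2. *$E_v$ is a field.* Then $b\notin k_v$ and $b^q=b^{-1}$. Since $b^2\in\mu_N\subset k_v$, we get $b^4=1$, so $b^2=-1$. Hence $N$ is even and $q\equiv3\pmod4$. As $N\mid q-1$, we have $N\equiv2\pmod4$. Thus $b^N=-1$, which is not an $N$th power in $k_v$, and $\chi_v(b^N)=-1$. The group $T(F_v)$ is compact, so $O'_v=1$ and
$$O_v=1+\sum_{j=1}^m(-1)^j(q+1)q^{j-1}=(-q)^m.$$
The second factor of (2.7) is congruent to $\pm N/2$. So $m=\operatorname{ord}_v(\operatorname{tr}\delta)$ and $\beta_v=(-1)^m$. ∎

**2.4.4.** We can now assemble the local factors.

*Proof of Proposition 2.1.2.* The first assertion follows from Lemmas 2.3.1 and 2.3.2.

For (2.1), let $\mathcal V$ be the covolume of $T(F)$ in $\mathbf R\times T(\mathbf A_f)$. The sum of $\mu$ over the $T(F)$-orbits contained in the $T(\mathbf A_f)$-orbit of $x$ equals $\mathcal V/\operatorname{vol}T(\mathbf A_f)_x$. Lemma 2.2.4 and (2.5) therefore give
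$$W(\delta^N)=i\,\mathcal V\prod_vO_v,\qquad W'(\delta)=i'\,\mathcal V\prod_vO'_v ,$$
with products over the finite places.

We have $\prod_v\eta_v=\eta(\delta)$, and the product formula gives $\prod_v|N/\Delta|_v=N^{-d}\,|\mathrm{Nm}_{F/\mathbf Q}\Delta|$.

We claim that $\prod_v\beta_v$ is the sign of $\mathrm{Nm}_{F/\mathbf Q}\Delta$. For $N=2$, we have $\Delta=\operatorname{tr}\delta$, and this is Hilbert reciprocity. For $N>2$, the field $F$ is imaginary quadratic, so the norm is positive and $\prod_v\beta_v=1$, again by Hilbert reciprocity if $N$ is even.

Proposition 2.4.3 now yields
$$W(\delta^N)=(i/i')\,N^{-d}\,\eta(\delta)\,\mathrm{Nm}_{F/\mathbf Q}(\Delta)\,W'(\delta),$$
and we conclude by (2.3). ∎

## 3. Torsion

In this section, we turn Proposition 2.1.2 into an identity of heat traces (*cf.* Proposition 3.1.3). We then deduce Theorem A and Corollary B.

### 3.1. Heat traces

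**3.1.1.** Let $\Gamma\subset\mathrm{SL}_2(\mathbf C)$ be a torsion-free cocompact lattice, and put $Y:=\Gamma\backslash\mathbf H^3$. Consider a local system
$$\rho=u\otimes V,\qquad V:=\mathrm{Sym}^{n-1}\otimes\overline{\mathrm{Sym}}{}^{n'-1},$$
where $u$ is a finite-dimensional unitary representation of $\Gamma$. We equip it with the standard Hermitian metric. This is induced by the invariant inner product on $u$ and the tensor product of the $\mathrm{SU}(2)$-invariant inner products on the two factors of $V$.

Let $\square_q$ be the Hodge Laplacian on $\rho$-valued $q$-forms, and put
$$\Theta(Y,\rho;t):=\sum_{q=0}^3(-1)^q\,q\operatorname{Tr}e^{-t\square_q}.$$

Set $a:=(n+n')/2$ and $b:=(n-n')/2$, and define
$$I_{a,b}(t):=\frac1{2\pi^2}\int_{\mathbf R}\Bigl((\nu^2+a^2)e^{-t(\nu^2+b^2)}-(\nu^2+b^2)e^{-t(\nu^2+a^2)}\Bigr)d\nu,$$
$$\phi_{a,b}(t;\ell,\theta):=\frac{e^{-\ell^2/4t}}{\sqrt{\pi t}}\Bigl(e^{-b^2t}\cos a\theta-e^{-a^2t}\cos b\theta\Bigr).$$
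For $\gamma\ne1$, write $\lambda_\gamma=e^{(\ell(\gamma)+\sqrt{-1}\,\theta(\gamma))/2}$ for the eigenvalue of $\gamma$ of modulus greater than $1$. Here $\theta(\gamma)\in\mathbf R/4\pi\mathbf Z$.

The following form of the Selberg trace formula is well known (*cf.* [Fr, Mü2]). We recall its derivation in order to fix the dependence on $a$ and $b$.

**Lemma 3.1.2.** *With $\gamma$ running over the nontrivial conjugacy classes of $\Gamma$, we have*
$$\Theta(Y,\rho;t)=\dim u\cdot\operatorname{vol}(Y)\,I_{a,b}(t)+\sum_{\gamma}\frac{\operatorname{tr}u(\gamma)\,\ell_0(\gamma)}{|\lambda_\gamma-\lambda_\gamma^{-1}|^2}\,\phi_{a,b}(t;\ell(\gamma),\theta(\gamma)).$$

*Proof.* Let $\Omega$ be the Casimir operator and $\mathfrak p$ the isotropy representation of $\mathrm{SU}(2)$. By Kuga's lemma, $\Theta(Y,\rho;t)$ is the trace on $L^2(\Gamma\backslash\mathrm{SL}_2(\mathbf C),u)$ of a rapidly decreasing, $\mathrm{SU}(2)$-finite function $f_t$. For every irreducible unitary representation $\pi$, it satisfies
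$$\operatorname{tr}\pi(f_t)=e^{t(\Omega_\pi-\Omega_V)}\sum_q(-1)^qq\dim(\pi\otimes\wedge^q\mathfrak p^*\otimes V)^{\mathrm{SU}(2)}$$
(*cf.* [BV, §4], [Mü2]).

For $j\in\frac12\mathbf Z$ and $\nu\in\mathbf R$, let $\pi_{j,\nu}$ be the principal series induced from the character $e^{\sqrt{-1}(\nu\ell+j\theta)}$ of the diagonal torus. Then $\Omega$ acts on $\pi_{j,\nu}$ by $j^2-\nu^2-1$, and on $V$ by $a^2+b^2-1$.

The virtual representation $\sum_q(-1)^qq\wedge^q\mathfrak p^*$ equals $\mathfrak p-3$. Its character on the diagonal circle is $2\cos\theta-2$, and the product of this with the character of $V$ is $2\cos a\theta-2\cos b\theta$. By Frobenius reciprocity,
$$h_j(\nu):=\operatorname{tr}\pi_{j,\nu}(f_t)=(\mathbf 1_{j=a}+\mathbf 1_{j=-a}-\mathbf 1_{j=b}-\mathbf 1_{j=-b})\,e^{-t(\nu^2+a^2+b^2-j^2)}.$$

In the Selberg trace formula (*cf.* [Wa]), the identity contributes
$$\dim u\cdot\operatorname{vol}(Y)\sum_j\frac1{4\pi^2}\int_{\mathbf R} h_j(\nu)(\nu^2+j^2)\,d\nu,$$
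and the class of $\gamma\neq1$ contributes
$$\frac{\operatorname{tr}u(\gamma)\,\ell_0(\gamma)}{|\lambda_\gamma-\lambda_\gamma^{-1}|^2}\sum_j\frac1{2\pi}\int_{\mathbf R} h_j(\nu)e^{-\sqrt{-1}(\nu\ell(\gamma)+j\theta(\gamma))}d\nu .$$
Substituting $h_j$ gives the formula. ∎

**Proposition 3.1.3.** *For every weight $\mathbf n$ and every $t>0$, we have*
$$\Theta(M,\kappa^{\pm1}\otimes V_{\mathbf n};N^2t)=c\cdot\Theta(M',\eta\otimes V_{N\mathbf n};t).$$

*Proof.* Let $u_{\mathbf n}$ be the tensor product of the factors of $V_{\mathbf n}$ at the $d-2$ real embeddings. It is unitary, since $D$ ramifies there.

On $M$, we apply Lemma 3.1.2 with $u=\kappa^{\pm1}\otimes u_{\mathbf n}$ and $(n,n')=(n_\iota,n_{\bar\iota})$, which determines $(a,b)$. On $M'$, we apply it with $u=\eta\otimes u_{N\mathbf n}$, and the parameters become $(Na,Nb)$. A change of variables gives
$$I_{a,b}(N^2t)=N^{-3}I_{Na,Nb}(t),\qquad\phi_{a,b}(N^2t;N\ell,N\theta)=N^{-1}\phi_{Na,Nb}(t;\ell,\theta).\tag{3.1}$$

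By (2.3), we have $\operatorname{vol}(M)=N^{d+1}c\operatorname{vol}(M')$. We also have $\dim u_{N\mathbf n}=N^{d-2}\dim u_{\mathbf n}$. The first equality of (3.1) thus shows that the identity terms match.

We group the remaining terms by $D^\times$-conjugacy classes. By Proposition 2.1.2, only the classes of the elements $\delta^N$ with $\delta\in\mathcal C'$ contribute on $M$. Write $\lambda:=\lambda_\delta$. Then
$$\mathrm{Nm}_{F/\mathbf Q}(\Delta(\delta))=\frac{|\lambda^N-\lambda^{-N}|^2}{|\lambda-\lambda^{-1}|^2}\prod_{\sigma\text{ real}}\sigma(\Delta(\delta)).$$
Together with (2.1) and (2.2), this gives
$$\frac{W(\delta^N)\operatorname{tr}u_{\mathbf n}(\delta^N)}{|\lambda^N-\lambda^{-N}|^2}=Nc\cdot\frac{W'(\delta)\,\eta(\delta)\operatorname{tr}u_{N\mathbf n}(\delta)}{|\lambda-\lambda^{-1}|^2}.$$
By the second equality of (3.1), the term of $\delta^N$ on $M$ is $c$ times the term of $\delta$ on $M'$. ∎

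### 3.2. Proofs of the main results

**3.2.1.** *The Cheeger–Müller theorem.* Let $Y$ be $M$ or $M'$, and let $\rho$ be an orthogonal direct sum of local systems as in §3.1.1. The function
$$\zeta(Y,\rho;s):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\bigl(\Theta(Y,\rho;t)-\Theta(Y,\rho;\infty)\bigr)dt$$
extends meromorphically and is regular at $0$. The analytic torsion is defined by $\log T_{\rm an}(Y,\rho):=\frac12\zeta'(Y,\rho;0)$. In odd dimension, the small-time heat expansion has no constant term, so
$$\zeta(Y,\rho;0)=-\Theta(Y,\rho;\infty).\tag{3.2}$$

Suppose that $\rho=\operatorname{Hom}(L,\mathbf C)$ for a local system $L$ of finitely generated free abelian groups. Let $R_q$ be the absolute value of the determinant of the pairing between a basis of $H_q(Y,L)/\text{torsion}$ and an orthonormal basis of the harmonic $\rho$-valued $q$-forms.

The theorem of Cheeger and Müller, in Müller's version for unimodular local systems, states that
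$$T_{\rm an}(Y,\rho)=\prod_{q=0}^3\left(\frac{|H_q(Y,L)_{\rm tors}|}{R_q}\right)^{(-1)^q}\tag{3.3}$$
(*cf.* [Ch, Mü1], and [BV, §2] for the expression through homology). We define $\mathrm{Reg}(Y,L):=R_1/R_2$.

**3.2.2.** *Proof of Theorem A.* Put $\rho:=\kappa^{\pm1}\otimes V_{\mathbf n}$ and $\rho':=\eta\otimes V_{N\mathbf n}$. The kernels of $\kappa$ and $\eta$ are Zariski dense in $\mathrm{Res}_{F/\mathbf Q}G$, so $\rho$ and $\rho'$ are irreducible on each component. They are also nontrivial: $\rho'$ has rank greater than one, and if $\rho$ has rank one we apply Lemma 1.3.2.

Hence $H^0$ and $H^3$ vanish for both. Since the Euler characteristic is zero, $H^1$ and $H^2$ have the same dimension. It follows that $\Theta(M,\rho;\infty)=\dim H^1(M,\rho)$, and likewise for $\rho'$. Letting $t\to\infty$ in Proposition 3.1.3, we obtain
$$\dim H^1(M,\rho)=c\dim H^1(M',\rho').\tag{3.4}$$

The same proposition gives $\zeta(M,\rho;s)=cN^{2s}\zeta(M',\rho';s)$. Differentiating at $s=0$ and using (3.2) and (3.4), we find
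$$T_{\rm an}(M,\rho)=N^{-\dim H^1(M,\rho)}\,T_{\rm an}(M',\rho')^c.\tag{3.5}$$

The representations $V_{\mathbf n}$ and $\eta$ are self-dual. Thus $\operatorname{Hom}(L,\mathbf C)$ is a sum of local systems $\rho$ as above, and $\operatorname{Hom}(L',\mathbf C)$ is the corresponding sum of the $(\rho')^{\oplus c}$.

Summing (3.4) over the summands gives the equality of ranks. Multiplying (3.5) over the summands and applying (3.3) gives
$$\frac{\mathrm{Reg}(M,L)}{\tau(M,L)}=N^{-r}\,\frac{\mathrm{Reg}(M',L')}{\tau(M',L')}.\qquad∎$$

**3.2.3.** *Proof of Corollary B.* If $n\ne n'$, no unitary representation of $\mathrm{SL}_2(\mathbf C)$ has relative Lie algebra cohomology with coefficients in $\mathrm{Sym}^{n-1}\otimes\overline{\mathrm{Sym}}{}^{n'-1}$ (*cf.* [BW, II.6.12]). By Matsushima's formula, $r=0$ whenever all weights of $L$ satisfy $n_\iota\ne n_{\bar\iota}$.

Suppose that $r=0$. All homology groups are then finite and both regulators equal $1$, so $\tau(M,L)=\tau(M',L')$. It remains to show that $H_0$ and $H_2$ have no $p$-torsion.

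The group $H_0(M,L)/p$ consists of the coinvariants of $L/p$. By Poincaré duality, $H_2(M,L)[p]\simeq H^1(M,L)[p]$, which is a quotient of the invariants of $L/p$. The same holds for $L'$. So it suffices to show that $L\otimes\bar{\mathbf F}_p$ and $L'\otimes\bar{\mathbf F}_p$ have no trivial composition factor on any component.

Since $p$ is prime to $\mathfrak m$, the group $\Gamma_x$ surjects onto $\mathrm{SL}_2(\mathcal O_F/p)$. Since $p$ is unramified in $F$ and $p\geq Nn_\sigma$, the reductions of $V_{\mathbf n}$ and $V_{N\mathbf n}$ are irreducible, by Steinberg's tensor product theorem. They remain irreducible after twisting by a character.

The only twists of rank one that can occur are the reductions of $\kappa^{\pm1}$. These are nontrivial by Lemma 1.3.2, as $p\nmid N$. We conclude by the Brauer–Nesbitt theorem. ∎

## Appendix A. Related works

Here we explain how our results relate to earlier work on the Shimura correspondence and on functoriality for torsion classes.

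### A.1. The Shimura correspondence

**A.1.1.** Shimura's lifting of forms of half-integral weight [Sh] was extended to the $N$-fold covers of $\mathrm{GL}_2$ by Flicker [Fl]. It was studied in higher rank by Flicker and Kazhdan [FK]. These works concern representations in characteristic zero, and the equality of ranks in Theorem A is a statement of that kind.

Lemma 2.3.1, and Proposition 2.4.3 for $v\notin S$, are counterparts of Flicker's results on orbital integrals. We proved them directly because every sign matters for (2.1).

**A.1.2.** To apply the Cheeger–Müller theorem, a correspondence between sets of representations is not enough. Both sides must be actual manifolds with local systems, and all multiplicities must be proportional. This determines the choices in §0.1.2.

It also explains the assumption made for $N>2$. At a split place of $S$, a root $\delta$ of $\gamma$ may be close to a noncentral element $\mathrm{diag}(\omega,\omega^{-1})$ with $\omega\in\mu_N$, and the proof of Lemma 2.3.2 breaks down. For $N=2$ there are no such elements.

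### A.2. Functoriality for torsion

**A.2.1.** Besides [CV], torsion has been compared for base change by Lipnowski [Li] and for isospectral manifolds by Bartel and Page [BP]. Treumann and Venkatesh [TV] obtain transfers of mod $p$ eigenclasses from automorphisms of order $p$.

None of these works involves a covering group. We know of no earlier comparison of the orders of torsion homology across the Shimura correspondence.

**A.2.2.** The relation between Ruelle zeta functions and analytic torsion is due to Fried [Fr]. For the nonunitary coefficients used here, see [Mü2]. Through this relation, Theorem A is the statement about leading terms at $s=0$ that corresponds to Theorem C. We used heat traces instead, since they give the factor $N^r$ directly.
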